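\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Multiplicative subgroups contain no long sumsets]{Multiplicative subgroups contain no long sumsets\\ in fixed characteristic}
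\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$ and $\varepsilon>0$, and let $q$ be a large power of $p$. We prove that a sum of $C(p,\varepsilon)\log\log q$ arbitrary subsets of $\F_q$, each of size at least $q^\varepsilon$, never lies in $H\cup\{0\}$ for a proper multiplicative subgroup $H$, unless $\F_q$ has a proper subfield of size at least $q^\varepsilon$. The exception is necessary. The same holds for restricted sumsets, and boundedly many summands suffice when the index of $H$ exceeds a fixed power of $q$. This establishes a many-summand form of the Paley clique conjecture for every exponent and in every fixed characteristic. In characteristic two we also bound the corresponding character sums.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a prime, $q=p^m$, and $\F_q^*$ is the multiplicative group of $\F_q$. Subspaces of $\F_q$ and their dimensions are taken over $\F_p$.

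A proper subgroup $H$ of $\F_q^*$ is expected to have very little additive structure. One version of this expectation, due to S\'ark\"ozy~\cite{S12}, says that $H$ should not \emph{equal} a nontrivial sumset. Over prime fields this is now understood, through work of Hanson and Petridis~\cite{HP}, Kalmynin~\cite{K25}, and Rudnev and Tyrrell~\cite{RT26}. Yip and Yoo~\cite{YY26} settled the case of restricted sumsets, and a common treatment is given in~\cite{CYY26}.

A much stronger expectation is that $H$ should not even \emph{contain} a sumset of large sets. For prime fields this is the clique form of the Paley graph conjecture; see~\cite[Section~1]{HP}. In extension fields one has to allow for subfields, which suggests the following formulation.

\begin{conjecture}\label{conj:main}
Fix $p$ and $\varepsilon>0$. Let $q$ be a large power of $p$ such that every proper subfield of $\F_q$ has fewer than $q^\varepsilon$ elements. If $A,B\subset\F_q$ have size at least $q^\varepsilon$, then $A+B\not\subset H\cup\{0\}$ for every proper subgroup $H$ of $\F_q^*$.
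\end{conjecture}

Vinogradov's estimate for double character sums proves this when $\varepsilon>1/2$, and smaller exponents have been hard to reach. In prime fields, Hanson and Petridis~\cite{HP} gained a constant factor for the squares, and Cochrane~\cite{C26} recently obtained the exponent $2/5$. Their arguments use that the characteristic exceeds $|H|$. Chang~\cite{Ch08} proved cancellation down to the exponent $4/9$ when one set has small doubling, and Hanson~\cite{H17} treated three summands whose size is a small multiple of $\sqrt p$. Exponents close to zero were reached by Sawin and Shusterman~\cite{SS22} for a special class of sets, namely short intervals of polynomials over a sufficiently large field of constants.

Allowing more summands does not by itself remove the difficulty. The sets may all lie in one small subspace, and then their sum never becomes large enough for the Weil bound to apply. We show nevertheless that a very slowly growing number of summands is enough, for arbitrary sets and every $\varepsilon$.

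\begin{theorem}\label{thm:main}
For every prime $p$ and $0<\varepsilon<1$ there is $C=C(p,\varepsilon)$ with the following property. Let $q\ge C$ be a power of $p$ such that every proper subfield of $\F_q$ has fewer than $q^\varepsilon$ elements. Let $H\le\F_q^*$ have index $d\ge2$, and let
\[
 h\ge C\log\Bigl(1+\frac{\log q}{\log d}\Bigr).
\]
If $A_1,\dots,A_h\subset\F_q$ have size at least $q^\varepsilon$, then $A_1+\dots+A_h\not\subset \xi H\cup\{0\}$ for every $\xi\in\F_q^*$.
\end{theorem}

Thus $O(\log\log q)$ summands suffice for every proper subgroup, and $O_\delta(1)$ summands suffice when $d\ge q^\delta$. For example, if $m$ is a large prime, then any sum of $C'\log m$ subsets of $\F_{3^m}$ of size $3^{m/100}$ contains a nonzero square and a nonsquare, and its nonzero elements generate $\F_{3^m}^*$. Here $C'$ is absolute.

The condition on subfields is exactly the right one. Write $h^\wedge A$ for the set of sums of $h$ distinct elements of $A$.

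\begin{corollary}\label{cor:iff}
For every prime $p$ and $0<\varepsilon<1$ there is $C=C(p,\varepsilon)$ such that the following are equivalent whenever $q\ge C$ is a power of $p$ and $C\log\log q\le h\le q^\varepsilon/2$.
\begin{enumerate}
\item[(i)] The field $\F_q$ has a proper subfield of size at least $q^\varepsilon$.
\item[(ii)] There are a proper subgroup $H$ and sets $A_i$ of size at least $q^\varepsilon$ with $A_1+\dots+A_h\subset H\cup\{0\}$.
\item[(iii)] There are a proper subgroup $H$ and a set $A$ of size at least $q^\varepsilon$ with $h^\wedge A\subset H\cup\{0\}$.
\end{enumerate}
\end{corollary}

In characteristic two the method gives a quantitative statement, uniform in the character. We extend multiplicative characters by $\chi(0)=0$.

\begin{theorem}\label{thm:sums}
For every $0<\varepsilon<1$ there is $C=C(\varepsilon)$ with the following property. Let $q\ge C$ be a power of $2$ such that every proper subfield of $\F_q$ has fewer than $q^\varepsilon$ elements, and let $h\ge C\log\log q$. Then
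\[
 \Bigl|\sum_{a_1\in A_1}\cdots\sum_{a_h\in A_h}\chi(a_1+\dots+a_h)\Bigr|
 \le\bigl(1-(\log q)^{-C}\bigr)|A_1|\cdots|A_h|
\]
for every nontrivial multiplicative character $\chi$ and all $A_i\subset\F_q$ of size at least $q^\varepsilon$.
\end{theorem}

We do not prove Conjecture~\ref{conj:main} itself, which asks for $h=2$, and our results say nothing about prime fields.

The idea of the proof is as follows. A long sumset contains many affine subspaces of dimension proportional to $h$. If an affine subspace $z+U$ lies in a coset of $H$ and $U_0\le U$, then its image under the $\F_p$-linear map
\[
 x\longmapsto\prod_{u\in U_0}(x+u)
\]
is again an affine subspace lying in a coset of $H$. Our central result, Theorem~\ref{thm:growth}, says that a family of subspaces closed under this operation has growth rate close to $0$ or close to $1$, unless there is a large subfield. The sumset excludes the first alternative, and the Weil bound excludes the second.

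Turning one exceptional configuration into more than the Weil bound permits is the strategy of Burgess~\cite{B62}, who used dilations. The maps above are Ore's subspace polynomials~\cite{O33}, which Ben-Sasson and Kopparty~\cite{BK12} used in a different way to construct affine dispersers. The repeated entropy gain is in the spirit of Barak, Impagliazzo and Wigderson~\cite{BIW06}. Apart from the Weil bound, the only deep input is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2}.

\subsection*{Organization of the paper}
Section~\ref{sec:2} proves an independence statement for Frobenius powers on a subspace. Section~\ref{sec:3} uses it to count additive polynomials that carry one subspace almost into another. Section~\ref{sec:4} deduces the growth theorem. Section~\ref{sec:5} counts affine subspaces from below and from above, and Section~\ref{sec:6} completes the proofs.

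\section{Additive polynomials and Frobenius powers}\label{sec:2}

This section contains the only use of the hypothesis on subfields. For an integer $S\ge1$, call $m$ \emph{$S$-rough} if it has no prime factor at most $S$.

Let $\tau(x)=x^p$, and let $R=\F_q[\tau]$ be the skew polynomial ring in which $\tau c=c^p\tau$. An element $\sum c_i\tau^i$ acts $\F_p$-linearly on $\F_q$ by $x\mapsto\sum c_ix^{p^i}$. Degrees are taken in $\tau$, and they add under multiplication. We need two standard facts~\cite{O33}.
\begin{enumerate}
\item[(R1)] A nonzero $L\in R$ does not vanish on any subspace of dimension greater than $\deg L$.
\item[(R2)] For nonzero $M,N\in R$ there are nonzero $a,b\in R$ with $aM=bN$, $\deg a\le\deg N$ and $\deg b\le\deg M$.
\end{enumerate}
The first follows by counting roots. The second follows by comparing dimensions for the left $\F_q$-linear map $(a,b)\mapsto aM-bN$.

Say that $I\subset\Z/m\Z$ is \emph{free on} a subspace $V$ if the functions $v\mapsto v^{p^i}$, $i\in I$, are linearly independent on $V$ over $\F_q$. They then remain independent over every extension of $\F_q$. Raising a relation to the power $p$ shows that freeness is preserved by translating $I$. By (R1), every interval of at most $\dim V$ consecutive residues is free on $V$.

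The next lemma extends this to two short intervals. Iterating a relation, as its proof does, is familiar from the study of quasi-subfield polynomials~\cite{HKPYY,EP21}.

\begin{lemma}\label{lem:intervals}
Let $m$ be $S$-rough, let $w\ge1$, and let $V$ be a subspace with
\[
 \dim V\ge\frac m{S+1}+Sw.
\]
If $I,J\subset\Z/m\Z$ are disjoint intervals of size at most $w$, then $I\cup J$ is free on $V$.
\end{lemma}

\begin{proof}
Translate so that $I$ starts at $0$ and $J$ starts at $x\ge0$. A nontrivial relation has the form
\[
 Mv=N\tau^xv\qquad(v\in V),
\]
where $M,N\in R$, $\deg M<|I|$ and $\deg N<|J|$. Both $M$ and $N$ are nonzero, because $I$ and $J$ are separately free on $V$. Put $\delta=\deg M-\deg N$.

We claim that for each $j\ge1$ there are nonzero $M_j,N_j\in R$ of degree at most $j(w-1)$ with
\begin{equation}\label{eq:iterate}
 M_jv=N_j\tau^{jx}v\quad(v\in V),\qquad \deg M_j-\deg N_j=j\delta.
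\end{equation}
The case $j=1$ is given. For $L\in R$, let $L^\sigma$ be obtained by raising each coefficient to the power $p^x$, so that $\tau^xL=L^\sigma\tau^x$. Assuming \eqref{eq:iterate}, use (R2) to write $aM_j^\sigma=bN$. For $v\in V$ we obtain
\[
 bMv=bN\tau^xv=aM_j^\sigma\tau^xv=a\tau^xM_jv=aN_j^\sigma\tau^{(j+1)x}v.
\]
Take $M_{j+1}=bM$ and $N_{j+1}=aN_j^\sigma$. Their degrees are at most $(j+1)(w-1)$. Since $\deg b-\deg a=\deg M_j-\deg N$, these degrees differ by $(j+1)\delta$. This proves the claim.

By Dirichlet's approximation theorem, there are $1\le j\le S$ and an integer $r$ with $jx\equiv r\pmod m$ and $|r|\le m/(S+1)$. If $r\ge0$, then $M_j-N_j\tau^r$ vanishes on $V$. If $r<0$, then $M_j\tau^{-r}-N_j$ vanishes on $\tau^rV$. In either case this element of $R$ has degree at most $S(w-1)+|r|<\dim V$, so it is zero by (R1). Comparing degrees gives $r=j\delta$.

Hence $j(x-\delta)\equiv0\pmod m$. As $m$ is $S$-rough, we get $x+\deg N\equiv\deg M\pmod m$. The left side lies in $J$ and the right side lies in $I$, a contradiction.
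\end{proof}

\section{Maps between two subspaces}\label{sec:3}

Let $R_n$ be the $\F_p$-space of elements of $R$ of degree less than $n$; it has dimension $nm$. By (R1), an element of $R_n$ is determined by its values at $n$ independent points. So at most $|W|^n$ of them map a subspace of dimension at least $n$ into a given subspace $W$. Our aim here is to save a factor $q^{cn}$, with $c$ independent of $n$, and to allow approximate containment. For $n=1$ and exact containment, such a saving follows from the linear Kneser theorem~\cite{HLX02}.

Given $W$ and a tuple $\mathbf u=(u_i)$ of elements of $\F_q$, put
\[
 \cM(\mathbf u)=\{L\in R_n: Lu_i\in W\text{ for all }i\}.
\]

\begin{lemma}\label{lem:sample}
Let $m$ be $S$-rough, and let $n,w,k$ be positive integers with $2n\le w$ and $p^k\ge8m/w$. Let $U,W$ be subspaces with
\[
 \dim U\ge\frac m{S+1}+Sw,\qquad w\le\dim W\le m-2w.
\]
Then $\dim\cM(\mathbf u)\le n(\dim W-w/4)$ for at least half of all $\mathbf u\in U^{2kn}$.
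\end{lemma}

\begin{proof}
We first find suitable points over an algebraic closure $\Omega$ of $\F_q$, and then descend to $\F_p$. Tensor products are over $\F_p$.

The map $x\otimes\lambda\mapsto(\lambda x^{p^i})_i$ identifies $\F_q\otimes\Omega$ with $\Omega^{\Z/m\Z}$. It identifies $R_n\otimes\Omega$ with the space of all arrays $L=(\ell_{i,j})$, where $i\in\Z/m\Z$ and $0\le j<n$, acting by
\[
 (Lx)(i)=\sum_{j=0}^{n-1}\ell_{i,j}\,x(i+j).
\]
Thus row $i$ of $L$ reads only the coordinates in $J_i=\{i,\dots,i+n-1\}$. Write $U_\Omega=U\otimes\Omega$ and $W_\Omega=W\otimes\Omega$. A set $I$ is free on $U$ exactly when the restriction $U_\Omega\to\Omega^I$ is onto, and similarly for $W$. In particular, a vector of $W_\Omega$ vanishing at $\dim W$ consecutive coordinates is zero.

Let $I=\{0,\dots,w-1\}$. Choose $x_1,\dots,x_n\in U_\Omega$ that vanish on $I$ and restrict to a basis of $\Omega^{J_i}$ whenever $J_i\cap I=\varnothing$. By Lemma~\ref{lem:intervals}, each of these basis conditions is a nonempty Zariski-open condition on $n$-tuples vanishing on $I$, so all can be met at once. Likewise, choose $x_{n+1},\dots,x_{2n}\in U_\Omega$ that restrict to a basis of $\Omega^{J_i}$ for every $i$. Let $\mathcal N$ be the space of arrays $L$ with $Lx_j\in W_\Omega$ for all $j\le2n$.

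The map $L\mapsto(Lx_1,\dots,Lx_n)$ is injective on $\mathcal N$. Indeed, if $L$ is in its kernel, then row $i$ vanishes whenever $J_i\cap I=\varnothing$. These $i$ form an interval of size $m-w-n+1\ge\dim W$. Hence $Lx_j=0$ also for $j>n$, and every row of $L$ vanishes. Moreover, for $L\in\mathcal N$ and $j\le n$, the vector $Lx_j\in W_\Omega$ vanishes on $\{0,\dots,w-n\}$, which is free on $W$. Therefore
\begin{equation}\label{eq:generic}
 \dim_\Omega\mathcal N\le n(\dim W-w+n-1)\le n(\dim W-w/2).
\end{equation}

For $\mathbf y\in U^{2n}$, consider the evaluation map
\[
 \Phi_{\mathbf y}:R_n\to(\F_q/W)^{2n},\qquad L\mapsto(Ly_j+W)_j.
\]
Its matrix entries are linear forms over $\F_p$ in the coordinates of $\mathbf y$, so it is also defined over extension fields. At $\mathbf x=(x_1,\dots,x_{2n})$ its kernel is $\mathcal N$. Let $\Delta$ be a largest minor that is nonzero at $\mathbf x$. This is a nonzero polynomial of degree at most $nm$. If $\dim\ker\Phi_{\mathbf y}\ge\dim\mathcal N+e$, then the corresponding submatrix has corank at least $e$ at $\mathbf y$, so $\Delta$ vanishes there to order at least $e$.

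The Schwartz--Zippel lemma with multiplicities~\cite{DKSS} states that a nonzero polynomial of degree $D$ over a finite field $E$ has average vanishing order at most $D/|E|$ at the points with coordinates in $E$. Take $E=\F_{p^k}$, and choose $\mathbf y\in(U\otimes E)^{2n}$ uniformly. The average order of $\Delta$ is at most $nw/8$. By Markov's inequality and \eqref{eq:generic}, with probability at least $1/2$ we have
\[
 \dim_E\ker\Phi_{\mathbf y}\le n(\dim W-w/4).
\]
Expanding each $y_j$ in a basis of $E$ over $\F_p$ produces a uniform $\mathbf u\in U^{2kn}$, and $\cM(\mathbf u)\otimes E\subset\ker\Phi_{\mathbf y}$. The lemma follows.
\end{proof}

For an $\F_p$-space $V$, write $\nu(V)=(\dim V)/m$, so that $|V|=q^{\nu(V)}$.

\begin{proposition}\label{prop:count}
Let $S\ge1$, $\alpha>1/(S+1)$ and $\beta<1$. There is $c=c(p,S,\alpha,\beta)>0$ with the following property. Let $m$ be $S$-rough, let $1\le n\le cm$, and let $V,W$ be subspaces with $\nu(V)\ge\alpha$ and $\alpha\le\nu(W)\le\beta$. Then
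\[
 \#\bigl\{L\in R_n:\nu\bigl((LV+W)/W\bigr)\le c\bigr\}\le q^{(\nu(W)-c)n}.
\]
\end{proposition}

\begin{proof}
Choose $c_1>0$ with $1/(S+1)+(S+1)c_1\le\alpha$ and $\beta+2c_1\le1$. Choose $k\ge1$ with $p^k\ge16/c_1$, and put
\[
 c=\frac{c_1}{16(k+1)},\qquad w=\lfloor c_1m\rfloor.
\]
Since $cm\ge n\ge1$, we have $w\ge c_1m/2\ge2n$.

Let $\cL$ be the set to be counted. For $L\in\cL$, the subspace $U_L=V\cap L^{-1}(W)$ has codimension at most $cm$ in $V$, so Lemma~\ref{lem:sample} applies to $U_L$ and $W$. We count the pairs $(L,\mathbf u)\in\cL\times V^{2kn}$ such that
\[
 L\in\cM(\mathbf u)\qquad\text{and}\qquad\dim\cM(\mathbf u)\le n(\dim W-w/4).
\]
Each $L$ occurs in at least $\frac12(|V|q^{-c})^{2kn}$ pairs, and each $\mathbf u$ occurs in at most $|W|^nq^{-c_1n/8}$ pairs. Thus
\[
 |\cL|\le2|W|^nq^{(2kc-c_1/8)n}=2|W|^nq^{-2cn}.
\]
Finally $q^{cn}\ge2$, because $cm\ge1$.
\end{proof}

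\section{Growth of closed families}\label{sec:4}

We now turn Proposition~\ref{prop:count} into a growth theorem. For $x_1,\dots,x_s\in\F_q$, put
\[
 L_{x_1,\dots,x_s}(X)=\prod_{\lambda\in\F_p^s}(X+\lambda_1x_1+\dots+\lambda_sx_s).
\]
If the span $U$ of the $x_i$ has dimension $r$, this is the $p^{s-r}$-th power of the additive polynomial $\prod_{u\in U}(X-u)$; see~\cite{O33}. It is therefore an element of $R$ of degree $s$ with kernel $U$.

Call a sequence $\cF=(\cF_t)_{t\ge1}$ of sets $\cF_t\subset\F_q^t$ a \emph{closed family} if every $\mathbf x=(x_1,\dots,x_t)\in\cF_t$ satisfies the following conditions.
\begin{enumerate}
\item[(C1)] If $t'\le t$ and $g$ is a $t'\times t$ matrix over $\F_p$, then $g\mathbf x\in\cF_{t'}$.
\item[(C2)] If $1\le s<t$ and $L=L_{x_1,\dots,x_s}$, then $(Lx_{s+1},\dots,Lx_t)\in\cF_{t-s}$.
\end{enumerate}
Its \emph{rate} at $t$ is $\rho(t)=t^{-1}\log_q|\cF_t|$.

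Let $\Ent$ denote Shannon entropy to base $q$. The Ruzsa distance of two $\F_q$-valued random variables is
\[
 \dist(A,B)=\Ent(A'-B')-\tfrac12\Ent(A)-\tfrac12\Ent(B),
\]
where $A',B'$ are independent copies of $A,B$. We write $\mathsf U_V$ for a uniform element of a subspace $V$, and $A+V$ for the coset containing $A$. We use the following results.
\begin{enumerate}
\item[(E1)] \emph{The entropic Balog--Szemer\'edi--Gowers lemma} (\cite[Lemma~A.2]{GGMT1}, after~\cite{T10}). For jointly distributed $A,B$ and $Z=A+B$,
\[
 \sum_z\PP(Z=z)\dist\bigl((A\mid Z=z),(B\mid Z=z)\bigr)
 \le3\,\mathrm I(A;B)+2\Ent(Z)-\Ent(A)-\Ent(B),
\]
where $\mathrm I(A;B)=\Ent(A)+\Ent(B)-\Ent(A,B)$.
\item[(E2)] \emph{The polynomial Freiman--Ruzsa theorem}~\cite[Theorem~1.3]{GGMT2}. For all $A,B$ there is a subspace $V$ with $\dist(A,\mathsf U_V)=O_p(\dist(A,B))$.
\item[(E3)] Both $|\Ent(A)-\nu(V)|$ and $\Ent(A+V)$ are at most $2\dist(A,\mathsf U_V)$.
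\end{enumerate}
To see (E3), note that for independent $A$ and $\mathsf U_V$ the entropy of $A-\mathsf U_V$ equals $\Ent(A+V)+\nu(V)$ and is at least $\max\{\Ent(A),\nu(V)\}$.

Call a random tuple $(Z_1,\dots,Z_t)$ \emph{invariant} if its law is preserved by $\mathrm{GL}_t(\F_p)$. Its \emph{increments} are $e_k=\Ent(Z_{k+1}\mid Z_1,\dots,Z_k)$ for $0\le k<t$. They are nonincreasing, since the coordinates are exchangeable. When the increments are nearly constant, the first coordinates determine a subspace that nearly accounts for the next one.

\begin{lemma}\label{lem:container}
Let $\cF$ be closed, and let $u\ge1$, $\gamma>0$ and $\rho$ satisfy $\rho(u)\le\rho+\gamma$. Let $(Z_1,\dots,Z_t)$ be an invariant random element of $\cF_t$, where $t\ge2u+1$, with $e_{2u}\ge\rho-3\gamma$. Then there is a subspace $V$, determined by $Z^*=(Z_1,\dots,Z_{u+1})$, such that
\[
 \E|\nu(V)-\rho|=O_p(\gamma)\qquad\text{and}\qquad\Ent(Z_{u+2}+V\mid Z^*)=O_p(\gamma).
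\]
\end{lemma}

\begin{proof}
By (C1), we have $e_0+\dots+e_{u-1}\le(\rho+\gamma)u$. Monotonicity then gives
\[
 \rho-3\gamma\le e_k\le\rho+\gamma\qquad(u\le k\le2u).
\]
Put $A=Z_{u+2}$ and $B=Z_{u+1}-Z_{u+2}$. By invariance, each of $A$, $B$ and $A+B$ has conditional entropy $e_u$ given $Z_1,\dots,Z_u$. The conditional mutual information of $A$ and $B$ is $e_u-e_{u+1}\le4\gamma$. Apply (E1) for each value of $(Z_1,\dots,Z_u)$ and average. Since $A+B=Z_{u+1}$, this gives
\[
 \sum_z\PP(Z^*=z)\dist\bigl((A\mid Z^*=z),(B\mid Z^*=z)\bigr)\le12\gamma.
\]
For each $z$, choose $V$ by (E2). Put $\varphi(z)=\Ent(Z_{u+2}\mid Z^*=z)$. By (E3),
\[
 \E|\nu(V)-\varphi(Z^*)|=O_p(\gamma),\qquad\Ent(Z_{u+2}+V\mid Z^*)=O_p(\gamma).
\]

It remains to compare $\varphi$ with $\rho$. Let $\psi(z)=u^{-1}\Ent(Z_{u+2},\dots,Z_{2u+1}\mid Z^*=z)$. Subadditivity and exchangeability give $\psi\le\varphi$. Also $\psi\le\rho+\gamma$, because these $u$ coordinates always form an element of $\cF_u$. As $\E\psi\ge\rho-3\gamma$ and $\E\varphi\le\rho+\gamma$, we conclude that
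\[
 \E|\varphi-(\rho+\gamma)|\le\E(\varphi-\psi)+\E(\rho+\gamma-\psi)\le8\gamma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:increment}
Let $S\ge1$, $\alpha>1/(S+1)$ and $\beta<1$. There is an integer $D=D(p,S,\alpha,\beta)\ge2$ with the following property. If $m$ is $S$-rough, $\cF$ is closed, $1\le u\le m/D^2$ and $\alpha\le\rho(3Du)\le\beta$, then
\[
 \rho(u)>\rho(3Du)+\frac1D.
\]
\end{proposition}

\begin{proof}
Fix $\alpha_1\in(1/(S+1),\alpha)$ and $\beta_1\in(\beta,1)$, and let $c=c(p,S,\alpha_1,\beta_1)$ be given by Proposition~\ref{prop:count}. Implied constants in this proof depend only on $p,S,\alpha,\beta$. Let $D\ge\max\{2,2/c\}$, and put
\[
 \gamma=1/D,\qquad s=Du,\qquad\rho=\rho(3s).
\]
Then $1\le u=\gamma s$ and $s\le\gamma m$. Suppose that $\rho(u)\le\rho+\gamma$. We show that this is impossible when $D$ is large.

\smallskip
\emph{Step 1: two subspaces.}
Let $(X_1,\dots,X_{3s})$ be uniform on $\cF_{3s}$. It is invariant by (C1), and its increments $e_k$ have sum $3s\rho$. The first $u$ increments have mean at most $\rho+\gamma$, and hence so do the first $2s$. The last $s$ therefore have mean at least $\rho-2\gamma$. It follows that
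\begin{equation}\label{eq:lower}
 e_k\ge\rho-2\gamma\qquad(0\le k\le2s).
\end{equation}

Let $L=L_{X_1,\dots,X_s}$ and $Y_i=LX_{s+i}$ for $1\le i\le2s$. The tuple $(Y_i)$ lies in $\cF_{2s}$ by (C2), and it is invariant because $L$ is $\F_p$-linear. As $L$ is at most $p^s$-to-one, for $k\le s$ we have
\[
 \Ent(Y_{k+1}\mid Y_1,\dots,Y_k)\ge\Ent(Y_{k+1}\mid X_1,\dots,X_{s+k})\ge e_{s+k}-\frac sm\ge\rho-3\gamma.
\]
Since $2u\le s$, Lemma~\ref{lem:container} applies to both $(X_{s+1},\dots,X_{3s})$ and $(Y_1,\dots,Y_{2s})$. Call the resulting subspaces $V$ and $W$. Both are determined by
\[
 \Xi=(X_{s+1},\dots,X_{s+u+1},Y_1,\dots,Y_{u+1}).
\]
With $x=X_{s+u+2}$, we have
\begin{equation}\label{eq:VW}
 \E|\nu(V)-\rho|+\E|\nu(W)-\rho|+\Ent(x+V\mid\Xi)+\Ent(Lx+W\mid\Xi)=O(\gamma).
\end{equation}

\smallskip
\emph{Step 2: $L$ carries $V$ almost into $W$.}
Let $r=\nu((LV+W)/W)$. Given $L$ and $\Xi$, the cosets $x+V$ and $Lx+W$ determine $x$ up to an element of $V\cap L^{-1}(W)$, a space of size $q^{\nu(V)-r}$. Both $L$ and $\Xi$ are functions of $X_1,\dots,X_{s+u+1}$. Thus \eqref{eq:lower} and \eqref{eq:VW} give
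\[
 \rho-2\gamma\le\Ent(x\mid L,\Xi)\le O(\gamma)+\E(\nu(V)-r)\le\rho-\E r+O(\gamma).
\]
Hence $\E r=O(\gamma)$. By Markov's inequality and \eqref{eq:VW}, the event
\[
 G=\{r\le c,\ \nu(V)\ge\alpha_1,\ \alpha_1\le\nu(W)\le\beta_1\}
\]
has probability $1-O(\gamma)$.

\smallskip
\emph{Step 3: the entropy of $L$.}
The polynomial $L$ determines the span of $X_1,\dots,X_s$, so it leaves at most $p^{s^2}\le q^{\gamma s}$ possibilities for this tuple. Also $\Ent(\Xi)\le2(u+1)\le4\gamma s$. By \eqref{eq:lower},
\begin{equation}\label{eq:Llower}
 \Ent(L\mid\Xi)\ge s(\rho-2\gamma)-\gamma s-4\gamma s=s(\rho-7\gamma).
\end{equation}
On the other hand, $L\in R_{s+1}$ and $s+1\le2\gamma m\le cm$. Given $\Xi$, Proposition~\ref{prop:count} leaves at most $q^{(\nu(W)-c)(s+1)}$ values for $L$ on $G$. Off $G$ there are at most $q^{s+1}$ values. The indicator of $G$ has entropy at most $1$, and $1\le\gamma s$, so
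\[
 \Ent(L\mid\Xi)\le1+(s+1)\Bigl(\E\bigl[(\nu(W)-c)\mathbf 1_G\bigr]+1-\PP(G)\Bigr)
 \le s\bigl(\rho-c+O(\gamma)\bigr).
\]
Comparison with \eqref{eq:Llower} yields $c=O(\gamma)$, which is false for large $D$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $S\ge1$, $\alpha>1/(S+1)$ and $\beta<1$. There is a positive integer $C_0=C_0(p,S,\alpha,\beta)$ with the following property. If $m$ is $S$-rough, $\cF$ is closed, $1\le t\le m/C_0^2$ and $\rho(C_0t)\ge\alpha$, then $\rho(t)>\beta$.
\end{theorem}

\begin{proof}
Take $D$ from Proposition~\ref{prop:increment}, and put $C_0=(3D)^D$ and $t_j=(3D)^jt$. By (C1) we have $\cF_{ku}\subset(\cF_u)^k$, so $\rho(ku)\le\rho(u)$ for all $k,u\ge1$. If $\rho(t)\le\beta$, it follows that $\alpha\le\rho(t_j)\le\beta$ for $0\le j\le D$. Proposition~\ref{prop:increment} then gives $\rho(t_j)>\rho(t_{j+1})+1/D$ for $0\le j<D$. Summing gives $\rho(t)>1$, which is absurd.
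\end{proof}

\section{Counting affine subspaces}\label{sec:5}

Two elementary counts connect Theorem~\ref{thm:growth} with our problem. The first finds lines in many directions inside a sumset with boundedly many summands.

\begin{lemma}\label{lem:lines}
For $\eta>0$, put $\ell=\lceil p/\eta\rceil$ and $h_0=p^\ell$. Let $A_1,\dots,A_{h_0}\subset\F_q$ be nonempty. Then there are at least $q^{-\eta}\min_i|A_i|$ elements $x\in\F_q$ such that $A_1+\dots+A_{h_0}$ contains a translate of $\F_px$.
\end{lemma}

\begin{proof}
Split the indices into $p$ equal parts, pass to a part whose sumset is smallest, and repeat until one index remains. In these $\ell$ steps the size of the sumset falls from at most $q$ to at least $1$. At some step it therefore falls by a factor of at most $q^{1/\ell}$. Let $B_0,\dots,B_{p-1}$ be the sumsets of the parts at that step, and let $B$ be their sum. Then $|B|\le q^{1/\ell}|B_i|$ for every $i$, and the full sumset contains a translate of $B$.

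Consider the map on $B_0\times\dots\times B_{p-1}$ given by
\[
 (b_0,\dots,b_{p-1})\longmapsto(b_0+b_1,\dots,b_0+b_{p-1}).
\]
It takes at most $|B|^{p-1}$ values, so some fiber has size at least $|B_0|q^{-(p-1)/\ell}\ge q^{-\eta}\min_i|A_i|$. Fix $(b_0,\dots,b_{p-1})$ in this fiber. The members of the fiber are the tuples $(b_0-x,b_1+x,\dots,b_{p-1}+x)$ for certain distinct $x$. For each such $x$ and each $i\ge1$, both $b_i$ and $b_i+x$ lie in $B_i$. Hence $b_0+\dots+b_{p-1}+jx\in B$ for $0\le j\le p-1$.
\end{proof}

The second count converts a bound for translates of small sets into a bound for the rate. Write $\langle\mathbf x\rangle$ for the span of the coordinates of $\mathbf x$.

\begin{lemma}\label{lem:upper}
Let $\cG$ be a collection of subsets of $\F_q$ closed under taking subsets. Let $b\ge2$, $k=\lceil\log_pb\rceil$, $t=10k$ and $M=\frac12q^{3/5}$, and assume $p^k\le M$. Suppose that for every $B\subset\F_q$ of size $b$ there are at most $M$ elements $z$ with $z+B\in\cG$. Then at most $q^{4t/5}$ tuples $\mathbf x\in\F_q^t$ have a translate of $\langle\mathbf x\rangle$ in $\cG$.
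\end{lemma}

\begin{proof}
At most $q^kp^{kt}\le q^kM^t$ tuples span a space of dimension less than $k$. For the others, we count pairs $(z,\mathbf x)$ with $z+\langle\mathbf x\rangle\in\cG$. Choose $k$ positions carrying independent coordinates, and the values of these coordinates, in at most $2^tq^k$ ways. Fix a set $B$ of size $b$ in their span. Then $z+B$ and all the sets $z+x_i+B$ belong to $\cG$, which leaves at most $M^{t+1}$ choices for $(z,\mathbf x)$. The total is at most
\[
 q^k(2M)^{t+1}=q^{7k+3/5}\le q^{4t/5}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:6}

We use the Weil bound in the following form~\cite[Theorem~5.41]{LN}. If $\chi$ has order $d\ge2$, and $f\in\F_q[X]$ is monic, has $b$ distinct roots and is not a $d$-th power, then $|\sum_z\chi(f(z))|\le(b-1)\sqrt q$.

Put $S=\lfloor1/\varepsilon\rfloor$. Every proper subfield of $\F_q$ has fewer than $q^\varepsilon$ elements if and only if $m$ is $S$-rough. Fix $\alpha$ with $1/(S+1)<\alpha<\varepsilon$, and let $C_0=C_0(p,S,\alpha,4/5)$ be given by Theorem~\ref{thm:growth}. Below, $q$ is large in terms of $p$ and $\varepsilon$.

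\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cG$ consist of the sets contained in $\xi H\cup\{0\}$ for some $\xi\in\F_q^*$. Let $\cF_t$ consist of the $\mathbf x\in\F_q^t$ such that some translate of $\langle\mathbf x\rangle$ belongs to $\cG$. Condition (C1) is clear. For (C2), suppose that $z+\langle\mathbf x\rangle\subset\xi H\cup\{0\}$, and let $L=L_{x_1,\dots,x_s}$. For $y\in\langle\mathbf x\rangle$, the element $Lz+Ly=L(z+y)$ is a product of $p^s$ elements of $z+\langle\mathbf x\rangle$. It therefore lies in $\xi^{p^s}H\cup\{0\}$. Thus $\cF$ is closed.

Let $\chi$ have kernel $H$, put $b=\lceil\log q/\log d\rceil+1$, and let $B=\{y_1,\dots,y_b\}$ have size $b$. When $0\notin z+B$, the indicator of $z+B\in\cG$ is
\[
 \frac1{d^{b-1}}\sum_{\substack{1\le n_1,\dots,n_b\le d\\ d\,\mid\,n_1+\dots+n_b}}\chi\Bigl(\prod_{i=1}^b(z+y_i)^{n_i}\Bigr).
\]
This expression vanishes for the other $b$ values of $z$. The Weil bound applies to every term except that with all $n_i=d$. Hence the number of $z$ with $z+B\in\cG$ is at most
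\[
 b+\frac q{d^{b-1}}+(b-1)\sqrt q\le\tfrac12q^{3/5}.
\]
By Lemma~\ref{lem:upper}, $\rho(t)\le4/5$ for $t=10\lceil\log_pb\rceil$. Since $t=O_p(\log m)$, Theorem~\ref{thm:growth} applies and gives
\begin{equation}\label{eq:small}
 \rho(T)<\alpha,\qquad\text{where }T=C_0t.
\end{equation}

Take $h_0$ from Lemma~\ref{lem:lines} with $\eta=\varepsilon-\alpha$. If $C$ is large enough, then $h\ge h_0T$. Form $T$ disjoint blocks of $h_0$ summands each. For the $j$-th block there are at least $q^\alpha$ elements $x_j$ such that its sumset contains a translate of $\F_px_j$. For every choice of $\mathbf x=(x_1,\dots,x_T)$, the set $A_1+\dots+A_h$ then contains a translate of $\langle\mathbf x\rangle$. If this sumset belonged to $\cG$, we would have $|\cF_T|\ge q^{\alpha T}$, contrary to \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $E$ is a subfield as in (i), then $H=E^*$ and $A=A_i=E$ give (ii) and (iii). Theorem~\ref{thm:main} shows that (ii) implies (i).

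Suppose that (iii) holds and (i) fails. Then $m$ is $S$-rough, so every proper subfield has size at most $q^{1/(S+1)}<q^\alpha$. Let $h_1=O(\log\log q)$ be a number of summands for which Theorem~\ref{thm:main} holds with $\alpha$ in place of $\varepsilon$, for all $d\ge2$. We have $h\ge h_1$ if $C$ is large. Set aside $h-h_1$ elements of $A$, with sum $z$. At least $q^\varepsilon/2$ elements remain, and we split them into disjoint sets $A_1,\dots,A_{h_1}$ of size at least $q^\alpha$. Then
\[
 (z+A_1)+A_2+\dots+A_{h_1}\subset h^\wedge A\subset H\cup\{0\},
\]
which contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Now $p=2$. Let $\cF_t$ consist of the $\mathbf x\in\F_q^t$ such that $|\chi-\zeta|\le2^{-t-1}$ on some translate of $\langle\mathbf x\rangle$, for some complex $\zeta$ of modulus $1$. A product of $2^s$ numbers in the closed unit disc, each within $2^{-t-1}$ of $\zeta$, is within $2^{-(t-s)-1}$ of $\zeta^{2^s}$. The argument used for Theorem~\ref{thm:main} therefore shows that $\cF$ is closed.

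Let $\cG$ consist of the sets on which $\chi$ is within $1/2$ of a constant of modulus $1$. Put $r=\lceil m/40\rceil$ and $b=3\cdot2^{20}r$, and let $|B|=b$. At most $\binom brr^{2r}\le(3br)^r$ tuples in $B^{2r}$ have no entry occurring exactly once. Applying the Weil bound to the other tuples gives
\[
 \sum_z\Bigl|\sum_{y\in B}\chi(z+y)\Bigr|^{2r}\le(3br)^rq+2rb^{2r}\sqrt q.
\]
If $z+B\in\cG$, the inner sum has modulus at least $b/2$. The number of such $z$ is thus at most
\[
 4^r\bigl(2^{-20r}q+2r\sqrt q\bigr)\le4(2r+1)q^{11/20}\le\tfrac12q^{3/5}.
\]
Lemma~\ref{lem:upper} and Theorem~\ref{thm:growth} give $\rho(T)<\alpha$ for $T=10C_0\lceil\log_2b\rceil=O(\log\log q)$.

Put $\kappa=2^{-3T-4}$, and choose $C$ so that $h\ge T$ and $(\log q)^{-C}\le\kappa$. Let $a_i,a_i'$ be independent and uniform on $A_i$, and let $z=a_1+\dots+a_h$. Suppose that $|\E\chi(z)|>1-\kappa$. Then $\E|\chi(z)-\zeta|^2\le2\kappa$ for some $\zeta$ of modulus $1$, so
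\[
 \PP\bigl(|\chi(z)-\zeta|>2^{-T-1}\bigr)\le2^{-T-1}.
\]
Put $x_i=a_i+a_i'$ for $i\le T$. For each $\lambda\in\F_2^T$, the point $z+\sum\lambda_ix_i$ is obtained from $z$ by replacing some $a_i$ by $a_i'$, so it has the same law as $z$. By the union bound, $\mathbf x=(x_1,\dots,x_T)$ lies in $\cF_T$ with probability at least $1/2$. Each value of $\mathbf x$ has probability at most $q^{-\varepsilon T}$. Hence $|\cF_T|\ge\frac12q^{\varepsilon T}\ge q^{\alpha T}$, a contradiction.
\end{proof}

\begin{remark}
The factor $\log\log q$ enters only through the Weil bound. For a subgroup of bounded index, a constant multiple of $\log q$ shifts is needed before the main term $q/d^{b-1}$ falls below $\sqrt q$, and a subspace containing that many points has dimension of order $\log\log q$. Theorem~\ref{thm:growth} loses only a constant factor in the dimension. This is why the saving in Proposition~\ref{prop:count} has to be uniform in $n$.
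\end{remark}

\end{document}
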